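\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Cost}{\mathrm{Cost}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}

\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algnewcommand{\Fixed}{\item[\textbf{Fixed parameters:}]}
\algtext*{EndIf}

\title{Memoryless Binary Search Trees Can Be Nearly Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
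A self-organizing binary search tree adapts to its requests while storing nothing but the tree itself. For i.i.d.\ requests with entropy $H$, the Move-to-Root rule analyzed by Allen and Munro in 1978 has expected cost about $1.39H$, and splay trees also lose a constant factor. A loss of only an additive constant was known to be achievable with frequency counters. After proving that the Transposition rule has such a guarantee for lists, Coester asked whether it is possible for search trees without extra memory.

We show that it is. Our randomized rule, \emph{Hop}, occasionally moves one leaf away from the place where a search ended. For every distribution, its expected search cost is at most $H+4$, both in stationarity and after polynomially many requests. For leaf-oriented trees this is at most $\OPT+4$. The guarantee extends beyond the i.i.d.\ model: on \emph{every} sequence of $m$ requests with empirical entropy $H$, the expected total search cost is at most $(H+4)m+\mathrm{poly}(n)$. Thus static optimality with leading constant $1$ needs neither counters nor balance information. When searches may stop at internal nodes, the optimum can be smaller than $H$ by about $\log H$. For i.i.d.\ requests, a second memoryless rule closes this gap and achieves $\OPT+O(1)$.
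\end{abstract}

\section{Introduction}

Binary search trees (BSTs) are the standard way to search an ordered set by comparisons. A tree holds $n$ keys, and each request is for one of the keys or for one of the $n+1$ gaps around them. The cost of a request is the number of nodes that the search visits. If requests are drawn independently from a known distribution $p$, a tree of minimum expected cost $\OPT$ can be found by dynamic programming~\cite{GM59,Knu71}. This cost is close to the entropy\footnote{Logarithms are in base $2$ unless written $\ln$.}
\[
H=\sum_x p_x\log\frac1{p_x}.
\]
In particular, $H\le\OPT\le H+2$ for \emph{leaf-oriented} trees, where the data reside in the gaps and the keys only direct the search~\cite{GM59}.

When $p$ is unknown, the tree has to adapt to the requests. A rule for doing so is \emph{memoryless} (or \emph{self-organizing}) if the next tree depends only on the current tree, the current request and fresh random bits. The study of such rules began with Allen and Munro~\cite{AM78} and Bitner~\cite{Bit79}, who considered the analogues of the two classical rules for lists:
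\begin{description}
\item[Move-to-Root:] Rotate the requested key upwards until it is the root.
\item[Simple Exchange:] Rotate the requested key once with its parent.
\end{description}
Move-to-Root has stationary expected cost at most $(2\ln2)H+O(1)$, and the factor $2\ln 2\approx1.39$ is attained by the uniform distribution. Simple Exchange is far worse, with cost $\Theta(\sqrt n)$ on the uniform distribution~\cite{AM78}. The splay trees of Sleator and Tarjan~\cite{ST85} are memoryless too. They have amortized cost $O(H+1)$ on every sufficiently long sequence, where $H$ is now the entropy of the request frequencies. This property is called \emph{static optimality}, and the classical analysis gives it with leading constant $3$. To our knowledge, no memoryless rule was known to reach leading constant $1$ for general distributions. Golin, Iacono, Langerman, Munro and Nekrich~\cite{GILMN18} achieve $H+O(1)$, but they maintain access counts and an auxiliary balanced tree.

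For lists, the corresponding question was settled recently. Confirming a conjecture of Rivest~\cite{Riv76} up to an additive constant, Coester~\cite{Coe26} proved that Transposition has stationary cost at most $\OPT+1$. Mizgerd~\cite{Miz26} showed that it reaches $\OPT+O(1)$ after polynomially many requests. Coester asked whether additive bounds of this kind are possible for self-organizing BSTs, noting the extra memory used in~\cite{GILMN18}. Since the tree analogue of Transposition is Simple Exchange, a different rule is needed.

We propose the following one. Picture the tree drawn in the usual way, with every node above the midpoint of a dyadic subinterval of $[0,1]$.
\begin{description}
\item[Hop:] After a search that ends at depth $\ell$, do the following with probability proportional to $4^\ell$. Detach a leaf below the last node of the search. Reattach it just outside this node's subtree, on the left or on the right, so that its expected horizontal displacement is zero. Shift the keys in between by one node to restore their order.
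\end{description}
The precise definition, which caps $\ell$ at $\log n+O(1)$ and treats the two ends of the tree, is Algorithm~\ref{alg:hop}. The rule has a rate parameter $\eta\in(0,\frac12]$. It restructures with probability at most $\eta$, so the expected restructuring work per request is $O(\eta n)$, which is constant for $\eta=1/n$. Our main result is that Hop is within an additive constant of the entropy.

\begin{theorem}\label{thm:iid}
In the i.i.d.\ model, the expected search cost of Hop is at most $H+4$ in every stationary distribution. The same bound holds, from any initial tree, at all times after the first $O(n^6/\eta)$ requests. For leaf-oriented trees, the cost is therefore at most $\OPT+4$.
\end{theorem}

No assumption on $p$ is made. Some additive loss is unavoidable for memoryless rules.\footnote{Let $n=2$, and let the two outer gaps have probabilities $(\frac13,\frac23)$ or $(\frac23,\frac13)$. Between these cases, each transition probability between the two trees changes by a factor of at most $2$, so the stationary odds change by a factor of at most $4$. In one of the cases, the worse tree thus has probability at least $\frac13$, and the excess cost is at least $\frac19$.} The guarantee also holds item by item: an item is exponentially unlikely to lie much deeper than $\log(1/p_x)$.

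\begin{corollary}\label{cor:item}
In every stationary distribution of Hop, for every key or gap $x$ with $p_x>0$ and every integer $0\le h\le\log(n+1)+5$,
\[
\Prb[\text{a search for $x$ visits more than $h$ nodes}]\le\frac{27}{4}\cdot\frac{2^{-h}}{p_x}.
\]
\end{corollary}

The near-optimality of Transposition depends on the stochastic assumption, as alternating requests to the last two items of the list show. Hop does not need this assumption.

\begin{theorem}\label{thm:adv}
For every initial tree and every sequence of $m$ requests whose frequencies have entropy $H$, the expected total search cost of Hop is at most
\[
(H+4)\,m+O(n^3/\eta).
\]
\end{theorem}

So the amortized bound of~\cite{GILMN18} can be achieved on a fixed key set with no memory besides the tree, at the price of randomization and a polynomial additive term. Since the initial tree is arbitrary, Theorem~\ref{thm:adv} also applies to every time window, with the entropy of that window.

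If keys are requested as well as gaps, a search can stop at an internal node, and the entropy is no longer a lower bound. One has $H\le\OPT+\log\OPT+O(1)$, so Hop is still optimal up to a factor $1+o(1)$ as $\OPT\to\infty$. The logarithmic term is necessary, however, and even the common near-optimal constructions that are given $p$ fail to be within a constant of $\OPT$~\cite{Bay75,All82}. We show that Coester's question has a positive answer for this benchmark as well.

\begin{theorem}\label{thm:opt}
For every $\eta\in(0,\frac12]$, there is a memoryless rule that restructures with probability $\eta$ and has the following property. For every distribution on keys and gaps and every initial tree, its expected search cost in the i.i.d.\ model is at most $\OPT+O(1)$ at all times after the first $(n\ln n)/\eta$ requests.
\end{theorem}

This second rule is of a different nature from Hop. It encodes a sample of requests in the shapes of small subtrees, and it rebuilds the whole tree. We prove its guarantee only for i.i.d.\ requests.

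\subsection{Additional Related Work}

With counters, an additive bound can be obtained by repeatedly rebuilding a near-optimal tree. The work on adaptive alphabetic coding and dynamic weighted trees~\cite{Gag04,GILMN18} makes this efficient. The structure of~\cite{GILMN18} also supports insertions and has worst-case guarantees, which we do not address. Research on dynamic optimality (see, e.g., \cite{CHH26}) compares self-adjusting trees with a stronger benchmark, but only up to multiplicative factors.

Several of our ingredients have precedents. Matching dyadic positions with the cumulative distribution underlies the static constructions of Gilbert and Moore~\cite{GM59} and Mehlhorn~\cite{Meh77}. Shifting nodes between neighboring subtrees is how $k$-neighbor trees~\cite{MOS76} keep their height close to $\log n$. Our potential argument follows the pattern of online gradient descent~\cite{Zin03}. Theorem~\ref{thm:opt} borrows the idea of storing bits in the arrangement of the data from implicit data structures~\cite{Mun86}, and it refreshes its sample as in Ryabko's imaginary sliding window~\cite{Rya96}.

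\subsection{Proof Overview}

The analysis of Transposition in~\cite{Coe26} starts from a product formula for the stationary distribution. We know of no such formula for Hop, and we use a potential function instead.

A tree is determined by the horizontal positions $\alpha_1<\dots<\alpha_n$ of its keys, which we call \emph{addresses}. Given any distribution $q$ on the gaps, let $Q_k$ be the mass to the left of key $k$. If we had $\alpha_k=Q_k$ for all $k$, then gap $j$ would have width $q_j$ and hence depth $\log(1/q_j)$. This suggests measuring progress by $\sum_k(\alpha_k-Q_k)^2$.

\paragraph{Intuition for the rule.}
Suppose that a search ends at a node $X$ whose subtree has width $s=2^{-\ell}$ and mass $q(X)$. A hop to the right increases the addresses of the keys that the leaf passes, and a hop to the left decreases them. On average, the keys near $X$ are pushed apart, which widens the gaps below $X$. Because the leaf's expected displacement is zero, the first-order effects of the two directions cancel away from $X$. What remains is a gain of order $s\cdot q(X)$ and a second-order loss of order $s^2$. Hopping with probability proportional to $1/s^2=4^\ell$ makes the loss the same for all requests, while the gain becomes proportional to $2^\ell q(X)$. The potential is bounded, so $2^\ell q(X)$ is at most a constant on average. Taking logarithms gives $\ell\le\log(1/q(X))+O(1)$ on average, with leading constant $1$.

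\paragraph{Handling wide gaps.}
A leaf can only be attached at the midpoint of a gap. If $X$ is next to a much wider gap, the leaf is forced to make a long jump, and the second-order loss is far larger than $s^2$. This cannot be excluded, since a frequently requested gap has to be wide. We therefore subtract from the potential a quarter of the squared width of every node. A long jump creates a wide node, and this pays for the jump.

\paragraph{Organization.}
Section~\ref{sec:model} defines the model and the rule. Section~\ref{sec:decomp} bounds the search cost in terms of the quantity $2^\ell q(X)$, and Section~\ref{sec:potential} controls this quantity with the potential. Section~\ref{sec:access} deduces Theorems~\ref{thm:iid} and~\ref{thm:adv} and Corollary~\ref{cor:item}. Section~\ref{sec:opt}, which is independent of Sections~\ref{sec:decomp}--\ref{sec:access}, proves Theorem~\ref{thm:opt}.

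\section{Model and Preliminaries}\label{sec:model}

\subsection{Search Trees and Addresses}

The keys are $1,\dots,n$. The gaps are $0,\dots,n$, where gap $j$ lies between keys $j$ and $j+1$. An \emph{item} is a key or a gap. In a BST, keys correspond to nodes and gaps to null pointers. The root has depth $0$, and a \emph{leaf} is a node without children. The \emph{subtree} of a node consists of that node and all its descendants.

The search for an item $x$ ends at a node $v$, which is the node holding $x$ if $x$ is a key, and the owner of the null pointer if $x$ is a gap. Its cost is $\cost(x,T)=\depth(v)+1$. For a distribution $p$ on the items, let
\[
\Cost_p(T)=\sum_xp_x\cost(x,T),\qquad \OPT=\min_T\Cost_p(T).
\]
Leaf-oriented trees are the special case where $p$ is supported on the gaps. A memoryless rule may depend on $n$ and may use temporary space while serving a request, but only the tree is retained between requests.

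Assign the interval $(0,1)$ to the root. If a node $v$ has interval $I_v=(a_v,b_v)$, assign the left and right halves of $I_v$ to its left and right child, or to the corresponding null pointer. Thus $|I_v|=2^{-\depth(v)}$. The \emph{address} of a node is the midpoint of its interval. Let $\alpha_k$ be the address of the node holding key $k$, and put $\alpha_0=0$ and $\alpha_{n+1}=1$. Then $\alpha_0<\alpha_1<\dots<\alpha_{n+1}$, and the interval of gap $j$ is $(\alpha_j,\alpha_{j+1})$.

A gap is \emph{below} a node $X$ if its interval is contained in $I_X$. Every other gap has an interval disjoint from $I_X$. For a distribution $q$ on the gaps, $q(X)$ denotes the total mass of the gaps below $X$. Addresses are computed from root-to-node paths and are never stored.

\subsection{The Hop Rule as a Markov Chain}

Algorithm~\ref{alg:hop} defines the rule. In line~\ref{ln:leaf}, any fixed method of choosing the leaf will do. The last line changes the set of addresses in a single element. The keys that lie between the old and the new position of the leaf each move to an adjacent node in symmetric order. Everything after line~\ref{ln:coin} can be done with $O(n)$ pointer moves and rotations.

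\begin{algorithm}[htb]
\caption{Hop}\label{alg:hop}
\begin{algorithmic}[1]
\Fixed rate $\eta$ and depth cap $D=\lceil\log(n+1)\rceil+5$
\Require tree $T$ and request $x$, whose search ends at node $v$
\State $\ell\gets\min\{\depth(v),D\}$
\State Let $X$ be the node of depth $\ell$ on the search path, $(a,b)\gets I_X$ and $s\gets b-a=2^{-\ell}$
\State With probability $1-\eta\,4^{\ell-D}$, \Return\label{ln:coin}
\State Let $z$ be a leaf in the subtree of $X$, and let $\alpha$ be its address\label{ln:leaf}
\If{a fair coin shows heads} \Comment{right hop}
    \State If $b=1$, \Return
    \State Let the \emph{target} be the gap $(c,c')$ with $c\le b+s/2<c'$
\Else \Comment{left hop}
    \State If $a=0$, \Return
    \State Let the \emph{target} be the gap $(c,c')$ with $c<a-s/2\le c'$
\EndIf
\State $\beta\gets(c+c')/2$
\State With probability $1-\dfrac{s}{2|\beta-\alpha|}$, \Return\label{ln:accept}
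\State Detach the node $z$, attach it at the target, and reassign the keys in symmetric order
\end{algorithmic}
\end{algorithm}

The next lemma and its mirror image show that the probability in line~\ref{ln:accept} is well-defined.

\begin{lemma}[Position of the target]\label{lem:target}
If $b<1$, the target of a right hop exists and satisfies $b\le c\le b+s/2\le\beta$. Moreover, $\beta-\alpha\ge s/2$ and $\beta-\alpha\ge|I_z|$.
\end{lemma}

\begin{proof}
Since $b$ is a multiple of $s$, we have $b+s\le 1$, so the target exists. It is not below $X$, hence $c\ge b$. Its length is a power of two, and its endpoints are multiples of its length. If the length is at most $s/2$, it follows that $c=b+s/2<\beta$. Otherwise, the length is at least $s$, and $\beta\ge c+s/2\ge b+s/2$. Finally, $I_z\subseteq I_X$ gives $\alpha\le b-|I_z|/2$, so $\beta-\alpha\ge(s+|I_z|)/2$, and $|I_z|\le s$.
\end{proof}

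\begin{example}\label{ex:hop}
The middle tree of Figure~\ref{fig:hop} has addresses $(\frac18,\frac14,\frac5{16},\frac38,\frac12,\frac34)$. A request for key $4$ gives $I_X=(\frac14,\frac12)$, $s=\frac14$ and $\alpha=\frac5{16}$. The left hop has $\beta=\frac1{16}$ and passes line~\ref{ln:accept} with probability $\frac12$. The right hop has $\beta=\frac58$ and passes it with probability $\frac25$. In either direction, probability times distance equals $s/2=\frac18$.
\end{example}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=5cm,y=-0.75cm,
  k/.style={circle,draw,inner sep=1.4pt,font=\small},
  h/.style={k,fill=orange!35}]
\begin{scope}
\node[h] (a1) at (0.0625,3) {1}; \node[k] (a2) at (0.125,2) {2};
\node[k] (a3) at (0.25,1) {3};   \node[k] (a4) at (0.375,2) {4};
\node[k] (a5) at (0.5,0) {5};    \node[k] (a6) at (0.75,1) {6};
\draw (a6)--(a5)--(a3)--(a2)--(a1) (a3)--(a4);
\node at (0.42,4) {after the left hop};
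\end{scope}
\begin{scope}[xshift=5.2cm]
\node[k] (b1) at (0.125,2) {1};  \node[k] (b2) at (0.25,1) {2};
\node[h] (b3) at (0.3125,3) {3}; \node[k] (b4) at (0.375,2) {4};
\node[k] (b5) at (0.5,0) {5};    \node[k] (b6) at (0.75,1) {6};
\draw (b6)--(b5)--(b2)--(b4)--(b3) (b2)--(b1);
\node at (0.42,4) {before};
\end{scope}
\begin{scope}[xshift=10.4cm]
\node[k] (c1) at (0.125,2) {1};  \node[k] (c2) at (0.25,1) {2};
\node[k] (c3) at (0.375,2) {3};  \node[k] (c4) at (0.5,0) {4};
\node[h] (c5) at (0.625,2) {5};  \node[k] (c6) at (0.75,1) {6};
\draw (c5)--(c6)--(c4)--(c2)--(c1) (c2)--(c3);
\node at (0.42,4) {after the right hop};
\end{scope}
\end{tikzpicture}
\caption{The two possible hops in Example~\ref{ex:hop}. The moving leaf is shaded.}\label{fig:hop}
\end{figure}

Under i.i.d.\ requests, Hop induces a Markov chain on the set of trees. We will not need this chain to be irreducible.

\section{Search Cost Decomposition}\label{sec:decomp}

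For a tree $T$ and a request $x$, let $\ell$ and $X$ be as in Algorithm~\ref{alg:hop}. Define the \emph{load} with respect to a distribution $q$ on the gaps as
\[
\lambda_q(x,T):=2^\ell q(X).
\]
This is the ratio between the mass and the width of $X$. Throughout, let $C:=27/4$.

Given a distribution $p$ on the items, let $\bar p$ be the distribution on the gaps obtained by moving the mass of each key $k$ to gap $k$. Let $u$ be the uniform distribution on the gaps. The next lemma charges the first $D$ levels of a search to the load for $\bar p$, and all further levels to the load for $u$.

\begin{lemma}[Cost in terms of load]\label{lem:cost}
For every tree $T$ and item $x$ with $p_x>0$,
\[
\cost(x,T)\le\log\frac1{p_x}+1+\log C+\frac{\lambda_{\bar p}(x,T)-C}{C\ln2}+\frac{\lambda_u(x,T)}{32}.
\]
\end{lemma}

\begin{proof}
Write $\cost(x,T)=1+\ell+(\depth(v)-\ell)$. The gap that receives the mass of $x$ is below $v$, and hence below $X$. Thus $\lambda_{\bar p}\ge2^\ell p_x$. By concavity of the logarithm,
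\[
\ell\le\log\frac1{p_x}+\log\lambda_{\bar p}\le\log\frac1{p_x}+\log C+\frac{\lambda_{\bar p}-C}{C\ln 2}.
\]
If $\depth(v)>\ell$, then $\ell=D$. In that case, $\depth(v)-\ell$ is at most the number of gaps below $X$, which is $(n+1)u(X)\le2^Du(X)/32=\lambda_u/32$.
\end{proof}

It remains to show that, for every $q$, the load is at most $C$ on average.

\section{A Potential That Bounds the Load}\label{sec:potential}

\subsection{The Potential}

Fix a distribution $q$ on the gaps, and let $Q_k:=q_0+\dots+q_{k-1}$. Define
\begin{equation}\label{eq:phi}
\Phi_q(T):=\sum_{k=1}^n(\alpha_k-Q_k)^2-\frac14\sum_v|I_v|^2,
\end{equation}
where $v$ ranges over the nodes. There are at most $2^h$ nodes of depth $h$, so $\sum_v|I_v|^2\le2$, and
\begin{equation}\label{eq:range}
-\tfrac12\le\Phi_q(T)\le n.
\end{equation}
Let $G_j:=\sum_{k>j}\alpha_k$, with $k$ ranging over the keys. A node $v$ with address $\alpha_k$ satisfies $\alpha_k^2-|I_v|^2/4=a_vb_v$. Expanding the squares in~\eqref{eq:phi} therefore gives
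\begin{equation}\label{eq:expand}
\Phi_q(T)=\sum_va_vb_v-2\sum_{j=0}^nq_jG_j+\sum_{k=1}^nQ_k^2.
\end{equation}
The last sum does not depend on $T$, and a hop changes only one term of the first sum.

\subsection{The Effect of a Single Hop}

Fix $T$ and $x$, and use the notation of Algorithm~\ref{alg:hop}. When they exist, let $T^{R}$ and $T^{L}$ be the trees that result from the right and the left hop. Let $\beta^R$ and $\beta^L$ be the corresponding new addresses of the leaf, and let $w^R:=\beta^R-\alpha$ and $w^L:=\alpha-\beta^L$. Writing $[y]_0^1:=\min\{1,\max\{0,y\}\}$, define for each gap $j$
\[
R_j:=\left[\frac{\beta^R-\alpha_{j+1}}{w^R}\right]_0^1,\qquad
L_j:=\left[\frac{\alpha_j-\beta^L}{w^L}\right]_0^1,
\]
where the addresses $\alpha_j$ are those of $T$.

\begin{lemma}[One hop]\label{lem:hop}
If $b<1$, then $R_j\ge\frac13$ for every gap $j$ below $X$, and
\begin{equation}\label{eq:right}
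\frac{\Phi_q(T^R)-\Phi_q(T)}{w^R}\le2b+\frac54s-2\sum_jq_jR_j.
\end{equation}
If $a>0$, then $L_j\ge\frac13$ for every gap $j$ below $X$, and
\begin{equation}\label{eq:left}
\frac{\Phi_q(T^L)-\Phi_q(T)}{w^L}\le2(1-a)+\frac54s-2\sum_jq_jL_j.
\end{equation}
\end{lemma}

\begin{proof}
Reflecting the tree and reversing $q$ replaces $\alpha_k$ by $1-\alpha_{n+1-k}$ and $Q_k$ by $1-Q_{n+1-k}$. This leaves~\eqref{eq:phi} unchanged and exchanges the two claims. It thus suffices to consider the right hop, and we write $\beta=\beta^R$ and $w=w^R$.

A gap $j$ below $X$ has $\alpha_{j+1}\le b$. Since $\beta-b\ge s/2$ by Lemma~\ref{lem:target} and $b-\alpha\le s$,
\[
R_j\ge\frac{\beta-b}{(\beta-b)+(b-\alpha)}\ge\frac13.
\]
To prove~\eqref{eq:right}, we treat the first two sums in~\eqref{eq:expand} separately.

\paragraph{The first sum.}
Let $\rho:=|I_z|$. The hop replaces the term $\alpha^2-\rho^2/4$ by $cc'$. As $(c-\alpha)+(c'-\alpha)=2w$ and $c>\alpha$, we have $c'-\alpha\le2w$. Hence
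\[
cc'-\alpha^2=2\alpha w+(c-\alpha)(c'-\alpha)\le2\alpha w+2w(c-\alpha)=2wc.
\]
We also have $\rho^2\le ws$, because $\rho\le w$ and $\rho\le s$. Together with $c\le b+s/2$, this shows that the first sum increases by at most $w(2b+\frac54s)$.

\paragraph{The second sum.}
Let $i$ be the key held by $z$ in $T$, and let $g>i$ be the index of the target gap. In $T^R$, key $k$ has address $\alpha_{k+1}$ for $i\le k<g$, key $g$ has address $\beta$, and all other keys keep their addresses. By telescoping, the increase of $G_j$ is
\[
\begin{cases}
\beta-\alpha_i=w&\text{if }j<i,\\
\beta-\alpha_{j+1}&\text{if }i\le j<g,\\
0&\text{if }j\ge g.
\end{cases}
\]
This equals $wR_j$ in all three cases, and~\eqref{eq:right} follows.
\end{proof}

\subsection{Combining the Two Directions}

Neither bound in Lemma~\ref{lem:hop} need be small by itself. In their sum, all terms that do not come from the vicinity of $X$ cancel.

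\begin{lemma}[Amortized load]\label{lem:load}
Let $T'$ be the random tree obtained by applying Hop to a tree $T$ and a request $x$. For every distribution $q$ on the gaps,
\[
\lambda_q(x,T)\le C+\frac{6\cdot4^D}{\eta}\bigl(\Phi_q(T)-\E[\Phi_q(T')]\bigr).
\]
\end{lemma}

\begin{proof}
If $\ell=0$, then $T'=T$ and the load is $1$. So assume $\ell\ge1$, in which case at least one of the two hops exists. Let $\Sigma$ be the sum of the left-hand sides of~\eqref{eq:right} and~\eqref{eq:left}, taken over the hops that exist. We claim that
\begin{equation}\label{eq:sigma}
\Sigma\le\frac92s-\frac23q(X).
\end{equation}

Suppose first that both hops exist. Adding~\eqref{eq:right} and~\eqref{eq:left}, and using $b-a=s$ and $\sum_jq_j=1$, we obtain
\[
\Sigma\le\frac92s-2\sum_jq_j(R_j+L_j-1).
\]
A gap to the left of $z$ has $R_j=1$, and a gap to the right of $z$ has $L_j=1$. Hence $R_j+L_j-1=\min\{R_j,L_j\}$. This is nonnegative for all gaps and at least $\frac13$ for the gaps below $X$, which gives~\eqref{eq:sigma}.

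If only the right hop exists, then $a=0$ and $b=s$, so~\eqref{eq:right} gives $\Sigma\le\frac{13}4s-\frac23q(X)$. The case where only the left hop exists is symmetric. This proves~\eqref{eq:sigma}.

An existing hop of length $w$ is carried out with probability
\[
\eta4^{\ell-D}\cdot\frac12\cdot\frac s{2w}=\frac{\eta4^{-D}}{4s}\cdot\frac1w,
\]
where we used $4^\ell=s^{-2}$. Therefore,
\[
\E[\Phi_q(T')]-\Phi_q(T)=\frac{\eta4^{-D}}{4s}\,\Sigma\le\frac{\eta4^{-D}}6\left(\frac{27}4-\frac{q(X)}s\right).
\]
Since $q(X)/s=\lambda_q(x,T)$, the lemma follows.
\end{proof}

\section{An Access Lemma with Leading Constant One}\label{sec:access}

The two preceding sections combine into an analogue of the access lemma for splay trees~\cite{ST85}.

\begin{lemma}[Access lemma]\label{lem:access}
There is a number $B=O(n^3)$ with the following property. For every distribution $p$ on the items, there is a function $\Psi$ from trees to $[0,B]$ such that, for every tree $T$ and every request $x$ with $p_x>0$, the next tree $T'$ of Hop satisfies
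\[
\cost(x,T)\le\log\frac1{p_x}+3.97+\frac{\Psi(T)-\E[\Psi(T')]}\eta.
\]
\end{lemma}

\begin{proof}
Let
\[
\Psi:=6\cdot4^D\left(\frac{\Phi_{\bar p}+\frac12}{C\ln2}+\frac{\Phi_u+\frac12}{32}\right).
\]
Its range is as claimed, by~\eqref{eq:range} and $4^D=O(n^2)$. Substitute Lemma~\ref{lem:load} for $q=\bar p$ and for $q=u$ into Lemma~\ref{lem:cost}. The resulting constant is $1+\log C+C/32<3.97$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adv}]
Let $p_x$ be the fraction of the $m$ requests that are for $x$. Apply Lemma~\ref{lem:access} to each request, take expectations, and sum. The terms $\log(1/p_x)$ add up to $mH$, and the potential terms telescope to at most $B/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
Let $T_t$ be the tree after $t$ requests. The next request is independent of $T_t$, so Lemma~\ref{lem:access} gives
\begin{equation}\label{eq:step}
\E[\Cost_p(T_t)]\le H+3.97+\frac{\E[\Psi(T_t)]-\E[\Psi(T_{t+1})]}\eta.
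\end{equation}
In a stationary distribution, the last term vanishes.

Now let the initial tree be arbitrary. The transition matrix of the chain can be written as $(1-\eta)I+\eta P$, where $P$ is the transition matrix of Algorithm~\ref{alg:hop} run with rate $1$. Let $\psi_i\in[0,B]$ be the expectation of $\Psi$ after $i$ steps of $P$. Let $\mu_i$ be the probability that a $\mathrm{Binomial}(t,\eta)$ variable equals $i$, with $\mu_{-1}=0$. Then
\[
\E[\Psi(T_t)]=\sum_{i\ge0}\mu_i\psi_i,\qquad
\E[\Psi(T_{t+1})]=\sum_{i\ge0}\mu_i\bigl((1-\eta)\psi_i+\eta\psi_{i+1}\bigr).
\]
So the last term of~\eqref{eq:step} equals
\[
\sum_{i\ge0}\mu_i(\psi_i-\psi_{i+1})=\sum_{i\ge0}(\mu_i-\mu_{i-1})\psi_i\le B\max_i\mu_i.
\]
The inequality holds because $\mu$ is unimodal, so that its positive increments sum to its maximum. The largest binomial probability is $O(1/\sqrt{\eta(1-\eta)t})$, and $\eta\le\frac12$. The last term of~\eqref{eq:step} is thus $O(n^3/\sqrt{\eta t})$. It is at most $0.03$ once $t$ exceeds a suitable constant times $n^6/\eta$.

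For leaf-oriented trees, the search paths form a binary prefix code, so $H\le\OPT$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:item}]
Let $q$ be the point mass on $x$ if $x$ is a gap, and on gap $k$ if $x$ is key $k$. Averaging Lemma~\ref{lem:load} over a stationary tree $T$ and a random request $y$ gives $\sum_yp_y\E[\lambda_q(y,T)]\le C$. Loads are nonnegative, and
\[
\lambda_q(x,T)=2^{\min\{\cost(x,T)-1,\,D\}}.
\]
Since $h\le D$, this is at least $2^h$ whenever $\cost(x,T)>h$. The claim follows from Markov's inequality.
\end{proof}

\section{Closing the Gap Between Entropy and the Optimum}\label{sec:opt}

We now prove Theorem~\ref{thm:opt}. Every search costs at most $n$, so we may assume $n\ge32$. Put $N:=\lfloor n/32\rfloor$. We show that a tree optimized for only $N$ samples is within a constant of $\OPT$, and that its shape has enough freedom to record those samples.

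\subsection{The Tree of a Sample}

Let $M$ be a multiset of $N$ items, with empirical distribution $\hat p$. Call a key \emph{marked} if it belongs to $M$ or is adjacent to a gap in $M$. There are at most $2N$ marked keys. The unmarked keys form at most $2N+1$ maximal intervals, which we call \emph{runs}. We build a tree $T(M)$ in three steps, breaking ties in a fixed way.

\paragraph{Step 1: the top tree.}
Let $S$ be a BST on the marked keys that minimizes the expected cost under $\hat p$.

\paragraph{Step 2: the runs.}
In a run of $r$ keys, set aside the keys in positions $4i-3$, $4i-2$, $4i-1$ for each $i=1,\dots,\lfloor r/4\rfloor$. Arrange the other keys of the run as a tree of minimum height, and attach each set-aside group as a subtree of three nodes. A search visits at most $\lfloor\log r\rfloor+4$ nodes of the resulting tree. Attach this tree to the appropriate null pointer of $S$. Doing so for all runs yields a tree $T_0(M)$ on all keys. No search for an item of $M$ enters a run.

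\paragraph{Step 3: recording the sample.}
Call a subtree with exactly three nodes a \emph{triple}. The triples of a tree are disjoint, and each has one of five shapes. Changing their shapes does not affect which sets of keys form triples, and it changes the cost of any item by at most $2$. By Step~2, the number of triples in $T_0(M)$ is at least
\[
\frac{n-2N-3(2N+1)}4\ge\frac{3n}{16}-\frac34\ge\left\lceil\frac n8\right\rceil.
\]
The number of possible multisets $M$ is
\[
\binom{2n+N}N\le\left(\frac{e(2n+N)}N\right)^N\le(65e)^{n/32}<2^{n/4}<5^{\lceil n/8\rceil},
\]
where the second inequality uses that the bound is increasing in $N$. Fix an injective encoding of the multisets as sequences of $\lceil n/8\rceil$ shapes. Let $T(M)$ be obtained from $T_0(M)$ by giving its leftmost $\lceil n/8\rceil$ triples the shapes that encode $M$. Then $M$ can be read off from $T(M)$.

\subsection{The Cost of the Tree}

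For $k\ge0$, let $\Delta_k$ be the maximum of $|p(U)-\hat p(U)|$ over all unions $U$ of at most $k$ intervals of items. These unions form a class of VC dimension at most $2k$. For a class of VC dimension $V$, the expected maximum deviation of the empirical distribution of $N$ independent samples is $O(\sqrt{V/N})$~\cite[Chapters~3 and~4]{DL01}. Hence, if $M$ consists of independent samples from $p$,
\begin{equation}\label{eq:vc}
\E[\Delta_k]=O\bigl(\sqrt{k/N}\bigr).
\end{equation}

\begin{lemma}[A linear sample suffices]\label{lem:sample}
If $M$ consists of $N$ independent samples from $p$, then $\E[\Cost_p(T(M))]\le\OPT+O(1)$.
\end{lemma}

\begin{proof}
By Step~3, it suffices to prove the bound for $T_0=T_0(M)$. For a node $v$ of $T_0$, let $J_v$ be the interval of items whose search visits $v$. Then
\begin{equation}\label{eq:split}
\Cost_p(T_0)=\sum_{v\in S}\hat p(J_v)+\sum_{v\in S}\bigl(p(J_v)-\hat p(J_v)\bigr)+\sum_{v\notin S}p(J_v).
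\end{equation}
We bound the three sums in turn.

\paragraph{The empirical cost.}
Let $T^*$ be an optimal tree for $p$. Delete the unmarked keys from $T^*$ one by one in the standard way, splicing out a node with at most one child and otherwise replacing it by its successor. No remaining key becomes deeper. The cost of a gap is the maximum cost of its adjacent keys, and the keys adjacent to a gap in $M$ are marked. So no item of $M$ becomes more expensive. By the choice of $S$, the first sum in~\eqref{eq:split} is at most $\Cost_{\hat p}(T^*)$, whose expectation is $\OPT$.

\paragraph{The sampling error in the top tree.}
If $g$ is a grandchild of $v$ in $S$, then
\begin{equation}\label{eq:half}
\hat p(J_g)\le\hat p(J_v)/2
\end{equation}
(see~\cite{HLM86} for bounds of this type). Indeed, if the two edges from $v$ to $g$ have the same direction, rotate the parent of $g$ above $v$. Otherwise, lift $g$ above $v$ by a double rotation. In both cases, every item of $J_g$ becomes cheaper by at least $1$, every other item of $J_v$ becomes more expensive by at most $1$, and no other cost changes. The optimality of $S$ gives~\eqref{eq:half}.

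Every $v\in S$ has $\hat p(J_v)\ge1/N$, since $J_v$ contains the key of $v$ and both adjacent gaps. For $0\le i\le\log N$, consider the nodes of $S$ with $2^{-i-1}<\hat p(J_v)\le2^{-i}$, and split them into two groups by the parity of their depth. By~\eqref{eq:half}, no node in a group is an ancestor of another. So the intervals $J_v$ of a group are disjoint, and there are at most $2^{i+1}$ of them. The second sum in~\eqref{eq:split} is therefore at most
\[
2\sum_{0\le i\le\log N}\Delta_{2^{i+1}}.
\]
By~\eqref{eq:vc}, its expectation is bounded by a geometric series with sum $O(1)$.

\paragraph{The runs.}
For $h\ge1$, let $U_h$ be the set of items whose search enters a run of at least $2^h$ keys. It is a union of at most $\lfloor n/2^h\rfloor$ intervals, and $\hat p(U_h)=0$. By Step~2, the third sum in~\eqref{eq:split} is at most
\[
4+\sum_{h\ge1}p(U_h)\le4+\sum_{h\ge1}\Delta_{\lfloor n/2^h\rfloor}.
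\]
By~\eqref{eq:vc}, its expectation is $4+O(\sqrt{n/N})=O(1)$.
\end{proof}

\subsection{The Rule}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
After each request $x$, the rule does the following with probability $\eta$. It reads $M$ from the current tree, using a fixed default multiset if the tree encodes none. It replaces a uniformly random element of $M$ by $x$, and it rebuilds the tree as $T(M)$. This rule is memoryless, and a rebuild takes $O(n)$ rotations.

Think of $M$ as occupying $N$ slots. Each request overwrites a given slot with probability $\eta/N$, independently of the requested items. After $t\ge(n\ln n)/\eta$ requests, the probability that some slot has never been overwritten is at most $Ne^{-\eta t/N}\le1/n$. This event contributes at most $1$ to the expected cost. Conditioned on its complement, the tree is $T(M)$ for a multiset $M$ of $N$ independent samples from $p$, and Lemma~\ref{lem:sample} applies.
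\end{proof}

\section{Conclusion and Future Directions}

A search tree needs no memory beyond its own shape to come within an additive constant of the best static tree for i.i.d.\ requests. For the entropy benchmark, this is achieved by moving one leaf at a time, and the guarantee holds on every request sequence.

Hop is randomized, depends on $n$, and modifies nodes off the search path. We do not know whether any of these features is necessary. In particular, can a memoryless rule that only rearranges the search path achieve leading constant $1$? It would also be interesting to reduce the additive term of Theorem~\ref{thm:adv} from $O(n^3/\eta)$ towards the $O(n\log n)$ of splay trees, and to support insertions and deletions. Finally, it remains open whether a memoryless rule can match the benchmark of Theorem~\ref{thm:opt} on arbitrary request sequences.

\begin{thebibliography}{GILMN18}

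\bibitem[All82]{All82}
B.~Allen.
On the costs of optimal and near-optimal binary search trees.
\emph{Acta Informatica}, 18:255--263, 1982.

\bibitem[AM78]{AM78}
B.~Allen and J.~I. Munro.
Self-organizing binary search trees.
\emph{Journal of the ACM}, 25(4):526--535, 1978.

\bibitem[Bay75]{Bay75}
P.~J. Bayer.
Improved bounds on the costs of optimal and balanced binary search trees.
Project MAC Technical Memorandum 69, MIT, 1975.

\bibitem[Bit79]{Bit79}
J.~R. Bitner.
Heuristics that dynamically organize data structures.
\emph{SIAM Journal on Computing}, 8(1):82--110, 1979.

\bibitem[CHH$^+$26]{CHH26}
P.~Chmel, B.~Haeupler, R.~Hlad\'ik, M.~Kouck\'y, A.~Roeyskoe, V.~Rozho\v{n}, O.~Sladk\'y, and R.~E. Tarjan.
Splay trees are almost dynamically optimal.
arXiv:2607.18498, 2026.

\bibitem[Coe26]{Coe26}
C.~Coester.
Transposition is nearly optimal for IID list update.
arXiv:2603.10244, 2026.

\bibitem[DL01]{DL01}
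L.~Devroye and G.~Lugosi.
\emph{Combinatorial Methods in Density Estimation}.
Springer, 2001.

\bibitem[Gag04]{Gag04}
T.~Gagie.
Dynamic Shannon coding.
In \emph{ESA}, 2004.

\bibitem[GILMN18]{GILMN18}
M.~Golin, J.~Iacono, S.~Langerman, J.~I. Munro, and Y.~Nekrich.
Dynamic trees with almost-optimal access cost.
In \emph{ESA}, 2018. arXiv:1806.10498.

\bibitem[GM59]{GM59}
E.~N. Gilbert and E.~F. Moore.
Variable-length binary encodings.
\emph{Bell System Technical Journal}, 38(4):933--967, 1959.

\bibitem[HLM86]{HLM86}
D.~S. Hirschberg, L.~L. Larmore, and M.~Molodowitch.
Subtree weight ratios for optimal binary search trees.
Technical Report 86-02, University of California, Irvine, 1986.

\bibitem[Knu71]{Knu71}
D.~E. Knuth.
Optimum binary search trees.
\emph{Acta Informatica}, 1:14--25, 1971.

\bibitem[Meh77]{Meh77}
K.~Mehlhorn.
A best possible bound for the weighted path length of binary search trees.
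\emph{SIAM Journal on Computing}, 6(2):235--239, 1977.

\bibitem[Miz26]{Miz26}
C.~Mizgerd.
Transposition achieves OPT$+O(1)$ in polynomial time for IID list update.
arXiv:2609.28397, 2026.

\bibitem[MOS76]{MOS76}
H.~A. Maurer, T.~Ottmann, and H.-W. Six.
Implementing dictionaries using binary trees of very small height.
\emph{Information Processing Letters}, 5(1):11--14, 1976.

\bibitem[Mun86]{Mun86}
J.~I. Munro.
An implicit data structure supporting insertion, deletion, and search in $O(\log^2 n)$ time.
\emph{Journal of Computer and System Sciences}, 33(1):66--74, 1986.

\bibitem[Riv76]{Riv76}
R.~L. Rivest.
On self-organizing sequential search heuristics.
\emph{Communications of the ACM}, 19(2):63--67, 1976.

\bibitem[Rya96]{Rya96}
B.~Ya. Ryabko.
Data compression using an ``imaginary sliding window''.
\emph{Problems of Information Transmission}, 32(2), 1996.

\bibitem[ST85]{ST85}
D.~D. Sleator and R.~E. Tarjan.
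Self-adjusting binary search trees.
\emph{Journal of the ACM}, 32(3):652--686, 1985.

\bibitem[Zin03]{Zin03}
M.~Zinkevich.
Online convex programming and generalized infinitesimal gradient ascent.
In \emph{ICML}, 2003.

\end{thebibliography}

\end{document}
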